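# Complex zeros of the octagon and the limits of positivity in planar maximally supersymmetric Yang–Mills theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several exact observables of planar $\mathcal N=4$ super Yang–Mills theory are Stieltjes functions of the 't Hooft coupling $\lambda$. For the logarithm of the octagon this question has remained open. Its perturbative coefficients pass the Hankel tests in some kinematic regions, and do so through 100 loops at the symmetric point. It has also been conjectured to be completely monotonic in $1/\lambda$ for generic kinematics. We settle the first question and disprove the conjecture. We derive an exact determinant representation that continues the octagon to the whole cut $\lambda$-plane, and prove that the continuation has infinitely many complex zeros for all positive cross-ratios. The logarithm is therefore Stieltjes at no kinematic point, the symmetric point included. Near the null limit, zeros appear at $\sqrt\lambda=2\log y+O(1)$ and destroy complete monotonicity. In Euclidean kinematics we prove that there are no zeros with $\operatorname{Re}\lambda\ge0$ and that the inverse of the octagon is completely monotonic.

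## 1 Introduction

If an observable is a Stieltjes function of the coupling, its Padé approximants converge and bound it from both sides. The classic example is the ground state energy of the quartic oscillator [2, 3]. Haensch [1] recently looked for this structure in planar $\mathcal N=4$ super Yang–Mills (sYM), in the form

$$
\frac{\mathcal O(\lambda)}{\lambda}=\int_0^{t_0}\frac{d\nu(t)}{1+t\lambda},\qquad d\nu\ge0. \tag{1.1}
$$

That work proves (1.1) for the octagon anomalous dimension, the logarithm of the circular Wilson loop, the Bremsstrahlung function and the BMN dimensions. The proofs use closed-form expressions. For observables known only as Fredholm determinants, the continuation to complex $\lambda$ was left unsolved, and (1.1) was tested through Hankel matrices of perturbative coefficients.

These tests were inconclusive for the octagon $D(\lambda)$, which describes a four-point function of heavy half-BPS operators [4–7] and depends on two kinematic variables $y$ and $\xi$. For $\mathcal O=-\log D$ they fail at generic points. They hold through twelve loops in several regions, however, and through 100 loops at $y=\xi=0$. Reference [1] asks whether there is any region in which the octagon is Stieltjes. It also conjectures that the weaker property of complete monotonicity in $1/\lambda$ holds for generic kinematics.

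In this paper we determine the analytic structure needed to answer both questions. For zero bridge length, the case studied in [1], and for all positive cross-ratios, we prove the following.

1. $D$ is analytic in $\mathbb C\setminus(-\infty,-\pi^2]$.
2. $D$ has infinitely many non-real zeros there. Consequently $-\log D$ is nowhere Stieltjes, and the Hankel constraints fail at a finite loop order even at $y=\xi=0$.
3. For every $\xi$ and all sufficiently large real $y$, some zeros have $\operatorname{Re}\lambda>0$. Complete monotonicity then fails.
4. In Euclidean kinematics there are no zeros with $\operatorname{Re}\lambda\geq0$, and $1/D$ is completely monotonic in $1/\lambda$.

No numerical input is used.

Our main tool rewrites a determinant on an interval as a determinant on the complementary half-line. This idea goes back to Dyson's comparison of the Gelfand–Levitan and Marchenko equations [10, 11], and it is also the form of the Borodin–Okounkov identity [12]. For Bessel operators, building on [13], Gorbunov proved such an identity when $1-\chi$ has no real zeros, where $\chi$ is the symbol [14]. This hypothesis excludes the octagon. Half-line determinants were also used in [8] to study strong coupling. The exponentially small terms responsible for our zeros are known as terms of the strong-coupling transseries [8, 9]. What we add is rigorous control of these terms at complex coupling, up to the lines where they become of order one, uniformly as $y\to\infty$.

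### Outline

Section 2 explains how zeros obstruct positivity. In Section 3 we define the octagon and continue it to the cut plane. Section 4 contains the main results, and we conclude in Section 5. Appendix A proves the exact representation, and Appendix B the uniform estimates.

## 2 Positivity and zeros in the coupling plane

Throughout this section $D$ is analytic in $\Pi=\mathbb C\setminus(-\infty,-\pi^2]$, positive for $\lambda>0$, and normalized by $D(0)=1$. We write

$$
\mathcal O(\lambda)=-\log D(\lambda)=\sum_{n\ge1}(-1)^{n+1}c_n\lambda^n .
$$

If $\mathcal O$ continues analytically from the positive axis, or from a neighbourhood of the origin, to a half-plane inside $\Pi$, then $D=e^{-\mathcal O}$ has no zeros in that half-plane. Both lemmas below rest on this observation.

### 2.1 Stieltjes functions

As in [1], we call $\mathcal O$ Stieltjes if (1.1) holds. The Hankel matrices $(c_{d+i+j})_{0\le i,j\le n}$ are then positive semidefinite for all $d\ge1$ and all $n$.

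**Lemma 1.** *Suppose $D$ has a non-real zero. Then $\mathcal O$ has no dispersion representation along the negative axis, for any number of subtractions and any sign of the measure. For every $d\ge1$, the matrix $(c_{d+i+j})_{0\le i,j\le n}$ has a negative eigenvalue for all large $n$.*

*Proof.* A dispersion representation would continue $\mathcal O$ to $\operatorname{Im}\lambda\ne0$, which is impossible.

Suppose next that the matrices were positive semidefinite for all $n$. By Hamburger's theorem [15], $c_{d+n}=\int t^n\,d\nu$ for a positive measure on $\mathbb R$. Its support is compact because the series for $\mathcal O$ converges. Then $\mathcal O$ differs by a polynomial from $\pm\lambda^d\int d\nu/(1+t\lambda)$, which is again analytic for $\operatorname{Im}\lambda\neq0$. So one of the matrices has a negative eigenvalue, and hence so do all larger ones. ∎

### 2.2 Complete monotonicity

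Set $\tau=1/\lambda$. A function is completely monotonic in $\tau$ if $(-\partial_\tau)^n$ of it is non-negative for all $n\geq 0$ and $\tau>0$. By Bernstein's theorem [15] it is then the Laplace transform of a positive measure, and so is analytic for $\operatorname{Re}\tau>0$. For large $\tau$ we have

$$
\mathcal O=\int_0^\infty dt\,e^{-\tau t}\,b(t),\qquad b(t)=\sum_{n\ge1}(-1)^{n+1}c_n\frac{t^{n-1}}{(n-1)!}. \tag{2.1}
$$

Thus $\mathcal O$ is completely monotonic if and only if $b\ge0$.

**Lemma 2.** *Suppose $D$ has a zero with $\operatorname{Re}\lambda>0$. Then neither $\mathcal O$ nor $1/D$ is completely monotonic, and $b(t)$ takes both signs for arbitrarily large $t$.*

*Proof.* Neither function is analytic in $\operatorname{Re}\tau>0$, which proves the first claim.

If $b$ were eventually of one sign, Landau's theorem [15] would make the abscissa of convergence of (2.1), if finite, a singular point of $\mathcal O$. There is no singular point on $\tau>0$. The integral would therefore converge for all $\operatorname{Re}\tau>0$, a contradiction. ∎

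## 3 The octagon at complex coupling

### 3.1 Definition

The cross-ratios are $u=z\bar z$ and $v=(1-z)(1-\bar z)$, with $z=-e^{-\xi-y}$ and $\bar z=-e^{-\xi+y}$. We allow all $u,v>0$. Equivalently, $\xi$ and $Y$ are arbitrary real numbers, where

$$
e^Y=\cosh y+\cosh\xi=\frac{v}{2\sqrt u}.
$$

This includes Euclidean kinematics, where $y$ is imaginary, and Lorentzian kinematics with real $y$. Everything is even in $\xi$, so we take $\xi\ge0$. The symbol is

$$
\chi(p)=\frac{e^Y}{e^Y+n(p)},\qquad n(p)=\cosh\sqrt{p^2+\xi^2}-\cosh\xi,\qquad w=1-\chi .
$$

Let $R=2g=\sqrt\lambda/(2\pi)$. The octagon, called $D_0$ in [1], is the determinant of a truncated Bessel operator [7]:

$$
D=\det(1-B)_{L^2(0,R)},\qquad B(r,r')=\sqrt{rr'}\int_0^\infty\chi(p)\,J_0(pr)J_0(pr')\,p\,dp. \tag{3.1}
$$

Since $0<\chi<1$ for $p>0$, we have $D>0$ for real $R$. After rescaling the interval to $(0,1)$, the decay $\chi=O(e^{-p})$ shows that $D$ is even and analytic in the strip $|\operatorname{Im}R|<\frac12$.

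### 3.2 Factorization of the symbol

For $\operatorname{Re}k>0$ define

$$
\Omega(k)=\exp\left(\frac k\pi\int_0^\infty\frac{\log w(p)}{p^2+k^2}\,dp\right),\qquad A=-\frac1\pi\int_0^\infty\log w(p)\,dp>0. \tag{3.2}
$$

We can write $w=w_1\,p^2/(1+p^2)$, where $\log w_1$ is analytic and $O(p^{-2})$ in a strip around the real axis. Then $\Omega$ is $k/(1+k)$ times the usual Wiener–Hopf factor of $w_1$. It is therefore analytic in $\operatorname{Re}k\ge0$, where its only zero is a simple one at $k=0$. In that half-plane

$$
|\Omega|\le1,\qquad \Omega(k)=1-\frac Ak+o(k^{-1})\quad (k\to\infty). \tag{3.3}
$$

On the imaginary axis, $\Omega(k)\Omega(-k)=w(ik)$.

We introduce a free parameter $s\ge0$ and set

$$
\Omega_s=e^{-sk}\Omega,\qquad N(k)=n(ik),\qquad T(k)=-\frac{\Omega_s(k)^2}{w(ik)}=-\Omega_s(k)^2\left(1+\frac{e^Y}{N(k)}\right). \tag{3.4}
$$

Near the imaginary axis $T(k)=-\Omega_s(k)/\Omega_s(-k)$. Hence $T(0)=1$ and $T(k)T(-k)=1$.

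The poles of $T$ in the right half-plane are the zeros of $N(k)=\cos\sqrt{k^2-\xi^2}-\cosh\xi$. They lie at

$$
a_n=2\sqrt{\pi n(\pi n+i\xi)},\qquad \arg a_n=\frac12\arctan\frac{\xi}{\pi n},\qquad n\in\mathbb Z\setminus\{0\}. \tag{3.5}
$$

For $\xi>0$ they are simple and non-real. For $\xi=0$ they merge into double poles at $2\pi,4\pi,\dots$. In both cases $|\arg a_n|<\pi/4$ and $a_n=2\pi|n|+O(1)$, and $T$ is bounded on the wedges $\pi/4+\epsilon\le|\arg k|\le\pi/2$.

### 3.3 An exact representation

Let $\Sigma$ consist of the two rays $\Sigma_\pm=e^{\pm i\pi/3}\mathbb R_+$, both oriented outwards. With $K_1$ the Macdonald function, define

$$
h(q,r)=\sqrt r\,K_1(qr),\qquad d\mu(q)=\frac{1-T(q)}{\pi^2}\,q\,dq,
$$

$$
F(r,r')=\int_\Sigma h(q,r)\,h(q,r')\,d\mu(q),\qquad \Delta(X)=\det(1+F)_{L^2(X,\infty)}. \tag{3.6}
$$

> **Theorem 1.** The function $\Delta(X)$ continues analytically to $\operatorname{Re}X>0$, and the octagon continues analytically to $\lambda\in\Pi$. For $\operatorname{Re}R>s$,
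> $$D=C_s\,e^{-AR}\,R^{1/8}(R-s)^{3/8}\,\Delta(R-s), \tag{3.7}$$
> where $C_s\ne0$ does not depend on $R$.

*Proof.* Appendix A proves (3.7) for large real $R$. To continue $\Delta$, write $r=X+t$ and $r'=X+t'$, so that $F$ acts on the fixed space $L^2(0,\infty)$.

For real $X$, rotate $\Sigma_+$ onto $\Sigma_-$. This is allowed because $|N|\ge1$ on the lines $\operatorname{Re}q=(2n+1)\pi$ for large $n$, and $h$ decays exponentially. We obtain $F=F_c+F_p$ with

$$
F_c=2\int_{\Sigma_-}h(q,r)h(q,r')\,d\mu(q),\qquad
F_p=-i\sum_{\text{poles}}\operatorname{Res}_q\frac{e^{-2qX}}{N(q)}\,\phi(q,t)\,\phi(q,t'). \tag{3.8}
$$

Here

$$
\phi(q,t)=e^{Y/2}\,\Omega_s(q)\,e^{qX}\sqrt{2q/\pi}\;h(q,X+t)=e^{Y/2}\,\Omega_s(q)\,e^{-qt}\left(1+O(|X|^{-1})\right). \tag{3.9}
$$

The last estimate is the large-argument expansion of $K_1$. It is uniform for $t\ge0$, for $\operatorname{Re}X>0$ with $|X|$ bounded below, and for $q$ within distance one of a pole, since then $|\arg(qr)|\le5\pi/6$.

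Now let $-\pi/12<\arg X<\pi/2$. On $\Sigma_-$ we have $|\arg(qr)|\le5\pi/12$ and $|1-T|\le C|q|$. Thus $F_c$ is an integral of rank-one operators, and its trace norm is at most $C\int_0^\infty|X+t|^{-2}dt$. The $n$th term of $F_p$ is $O(e^{-4\pi|n|\operatorname{Re}X})$ in trace norm; the residues are written out in (B.3) and (B.4). Both bounds are locally uniform in $X$, so $\Delta$ is analytic in this sector.

Since $\Delta$ is real on the positive axis, reflection extends it to $\operatorname{Re}X>0$. Taking $s=0$ continues $D$ to $\operatorname{Re}R>0$. Together with the strip $|\operatorname{Im}R|<\frac12$, this covers $\Pi$. The identity theorem then gives (3.7) for every $s$. ∎

As a check, take $y=\xi=s=0$. Then $w=\tanh^2(p/2)$ and

$$
\Omega(k)=\frac{k}{2\pi}\,\frac{\Gamma\left(\frac12+\frac k{2\pi}\right)^2}{\Gamma\left(1+\frac k{2\pi}\right)^2}. \tag{3.10}
$$

This gives $1-T(q)=(4\log2/\pi)\,q+\dots$. Using $\int_0^\infty t^2K_1(t)^2dt=3\pi^2/32$, we find $\log\Delta=3\log2/(8\pi g)+\dots$. This term and the power $R^{1/2}$ in (3.7) agree with the known strong-coupling expansion [7, 9].

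## 4 Positivity results

### 4.1 Zeros of the octagon

From now on we fix $\xi\ge0$ and $Y_0\in\mathbb R$, and for $Y\ge Y_0$ we choose

$$
s=\frac1\pi\log\max(Y,1). \tag{4.1}
$$

Shifts of the coupling are a familiar way to simplify the strong-coupling series [7, 9]. The purpose of this one is uniformity in $Y$: *all constants in this subsection depend only on $\xi$ and $Y_0$.*

Let $a=a_1$, and define

$$
\begin{aligned}
\xi>0:&\quad E(X)=\kappa\,e^{-2aX}, &\quad \kappa&=\frac{(2\pi+i\xi)\,e^Y\Omega_s(a)^2}{2a^2\sinh\xi},\\
\xi=0:&\quad E(X)=-i\kappa X\,e^{-4\pi X}, &\quad \kappa&=\frac{e^Y\Omega_s(2\pi)^2}{\pi}.
\end{aligned}\tag{4.2}
$$

The following estimate is proved in Appendix B.

**Proposition 1.** *There are constants $C$ and $X_0$ such that $C^{-1}\le|\kappa|\le C$ and*

$$
|\Delta(X)-1-E(X)|\le\frac C{|X|} \tag{4.3}
$$

*whenever $0\le\arg X<\pi/2$, $|X|\ge X_0$ and $|E(X)|\le3$.*

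The term $E$ is exponentially small on the real axis, but it reaches $-1$ inside the first quadrant. For $\xi>0$ this happens because $a$ is complex. For $\xi=0$ it happens because the double pole produces the factor $X$. Define

$$
X_m=\begin{cases}\dfrac{\log\kappa+i\pi(2m+1)}{2a},&\xi>0,\\[3mm]
\dfrac{i(2m+1)}{4}+\dfrac1{4\pi}\log\dfrac{\kappa(2m+1)}{4},&\xi=0,\end{cases} \tag{4.4}
$$

with the principal logarithm.

> **Theorem 2.** There is an $m_0$ such that, for every $m\ge m_0$ and every $Y\geq Y_0$, the octagon has a simple non-real zero at
> $$R_m=s+X_m+O\left(\frac{\log m}{m}\right). \tag{4.5}$$
> At fixed kinematics, $\arg\lambda_m\to\pi-\arctan(\xi/\pi)$. Every sector $|\arg\lambda|\le\pi-\arctan(\xi/\pi)-\epsilon$ with $\epsilon>0$ contains only finitely many zeros.

*Proof.* For large $m$ the discs $|X-X_m|\le1/(4|a|)$ are disjoint and lie in the open first quadrant. Indeed, for $\xi>0$ we have $\arg X_m\to\pi/2-\arg a$, and for $\xi=0$ both $\operatorname{Re}X_m$ and $\operatorname{Im}X_m$ tend to $+\infty$.

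Substituting (4.4) into (4.2) gives, on the $m$th disc,

$$
E(X)=-e^{-2a(X-X_m)}\left(1+O(m^{-1}\log m)\right).
$$

In particular $|E|\le3$ there, so Proposition 1 applies:

$$
\Delta(X)=1-e^{-2a(X-X_m)}+O(m^{-1}\log m).
$$

By Rouché's theorem $\Delta$ has exactly one zero in the disc, at distance $O(m^{-1}\log m)$ from the centre. The prefactor in (3.7) does not vanish, which proves (4.5). The limit of $\arg\lambda_m=2\arg R_m$ follows from (3.5).

In a smaller sector, $E\to0$ in the upper half, so $\Delta\to1$ by (4.3) and reflection. The zeros in that sector are therefore bounded. Since $D$ is analytic and not identically zero, there are finitely many. ∎

### 4.2 The Stieltjes property fails at every kinematic point

Theorem 2 and Lemma 1 give our main result.

> **Theorem 3.** For all $u,v>0$, the function $-\log D$ is not Stieltjes. It has no dispersion representation along the negative $\lambda$-axis, whatever the number of subtractions and the sign of the measure. Each of its Hankel matrices $(c_{d+i+j})$ acquires a negative eigenvalue at a finite size.

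All regions that passed the tests of [1] are thus artifacts of the truncation. At the symmetric point $y=\xi=0$ we have $s=0$, and (3.10) gives $\Omega(2\pi)=\pi/4$ and $\kappa=\pi/8$. The zeros are

$$
\sqrt{\lambda_m}=\frac{i\pi(2m+1)}{2}+\frac12\log\frac{\pi(2m+1)}{32}+O\left(\frac{\log m}m\right), \tag{4.6}
$$

together with their complex conjugates. Here $E=-\frac{i\pi g}{4}e^{-8\pi g}$. This matches the leading non-perturbative term found in [9], whose sign depends on the side on which the Borel sum is taken.

Equation (4.6) also suggests why 100 loops are not enough. This paragraph is an estimate only and is not used elsewhere. Under the conformal map of $\Pi$ onto the unit disc that fixes the origin, a large $R$ lies at distance about $\operatorname{Re}R/|R|^2$ from the boundary. If (4.6) is extrapolated to small $m$, this distance never exceeds about $\pi/(512e)\approx2\times10^{-3}$. One expects to need at least several hundred coefficients to separate such a singularity from the cut.

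### 4.3 Complete monotonicity fails near the null limit

Because $m_0$ does not depend on $Y$, the zeros move to the right with the shift $s$ as $y$ grows.

> **Theorem 4.** Fix $\xi\ge0$. For all sufficiently large real $y$, the octagon has a zero at
> $$\sqrt\lambda=2\log y+O(1). \tag{4.7}$$
> For any fixed $\epsilon>0$ and large $y$, the number of zeros with $|\arg\lambda|<\epsilon$ is at least a positive constant times $\log y$. For large $y$, neither $-\log D$ nor $1/D$ is completely monotonic in $1/\lambda$, and $b(t)$ changes sign infinitely often.

*Proof.* Take $Y_0=1$. Since $Y=y-\log2+o(1)$, we have $s=\pi^{-1}\log y+o(1)$. By Theorem 2 and the bounds on $\kappa$,

$$
|R_m-s|\le Cm\qquad(m\ge m_0),
$$

uniformly in $y$. The choice $m=m_0$ gives (4.7). If $\delta>0$ is small enough, all zeros with $m_0\le m\le\delta\log y$ satisfy $|\arg R_m|<\epsilon/2$. Lemma 2 gives the last statement. ∎

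The conjecture of [1] is therefore false on a half-line of $y$ for every $\xi$. In this range the Tauberian estimate $b(t)\propto t^{-1/2}$ used there does not hold pointwise.

This does not conflict with the Stieltjes property of the octagon anomalous dimension, which controls the limit $y\to\infty$ at fixed $\lambda$ [6]. The zeros (4.7) escape to infinity in that limit.

### 4.4 Positivity in Euclidean kinematics

The obstruction of Theorem 4 is absent for Euclidean kinematics.

> **Theorem 5.** Let $y$ be imaginary and $z\neq1$. Then $D\ne0$ for $\operatorname{Re}\lambda\ge0$, and $1/D$ is completely monotonic in $1/\lambda$. Moreover,
> $$b(t)=\frac{A}{2\pi^{3/2}\sqrt t}+O\left(\frac{\log t}{t}\right),\qquad t\to\infty, \tag{4.8}$$
> so $b(t)>0$ for all large $t$.

*Proof.* For $y=i\varphi$, the function $1/\chi$ is entire of order $\frac12$ in $p^2$. Its zeros are at $p^2=-m_j^2$, where $m_j^2=\xi^2+((2j+1)\pi+\varphi)^2>0$ and $j\in\mathbb Z$. Hadamard's theorem gives

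$$
\chi(p/R)=\prod_j\left(1+\frac{4\pi^2\tau p^2}{m_j^2}\right)^{-1}. \tag{4.9}
$$

Rescale (3.1) to $L^2(0,1)$. The operator becomes the compression of multiplication by $\chi(p/R)$ in the Hankel-transformed variable. This expression is analytic for $\operatorname{Re}R>0$, so it represents $D$ there. For $\operatorname{Re}\tau\ge0$, $\tau\neq0$ and $p>0$, the product (4.9) has modulus less than one. The operator then cannot have the eigenvalue $1$, and $D\neq0$.

For $\tau>0$, the bosonic Fredholm expansion [16] reads

$$
\frac1D=\sum_{n\ge0}\frac1{n!}\int_{\mathbb R_+^n}\operatorname{per}\left[\mathcal K(p_i,p_j)\right]\prod_{i=1}^n\chi(p_i/R)\,dp_i,\qquad
\mathcal K(p,p')=\sqrt{pp'}\int_0^1J_0(pr)J_0(p'r)\,r\,dr .
$$

It converges because the operator is trace class with norm less than one. The permanent of a positive semidefinite matrix is non-negative, and each factor in (4.9) is completely monotonic in $\tau$. Complete monotonicity is preserved by products, positive mixtures and pointwise limits. Hence $1/D$ is completely monotonic.

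By the first part and Theorem 2, $D$ has no zeros in a slightly larger sector $|\arg\tau|\le\pi/2+\epsilon$. In that sector, (3.7) and (4.3) give

$$
\mathcal O=\frac{A}{2\pi\sqrt\tau}+O\left(1+\big|\log|\tau|\big|\right).
$$

Now $b(t)=\frac1{2\pi i}\oint e^{t\tau}\mathcal O\,d\tau$, taken over a large circle. We deform the circle onto the two boundary rays of the sector. The first term of $\mathcal O$ gives the leading term of (4.8), and the remainder contributes $O(t^{-1}\log t)$. ∎

## 5 Conclusion

We continued the octagon to the cut coupling plane and located infinite families of its zeros. The consequences for positivity are collected below.

| Kinematics | $-\log D$ Stieltjes | $-\log D$ completely monotonic | $1/D$ completely monotonic |
|---|---|---|---|
| Euclidean, including $y=\xi=0$ | no | open; $b(t)>0$ for large $t$ | yes |
| Lorentzian, $y$ large at fixed $\xi$ | no | no | no |
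| All other $u,v>0$ | no | open | open |

The obstruction comes from the zeros of $1-\chi$. For $\xi\neq0$ they lie off the imaginary $p$-axis, and for $\xi=0$ they are double. By contrast, the flux-tube symbol $1-\chi=\coth(p/2)$ has simple imaginary zeros, and its $\ell=0$ determinant has a Stieltjes logarithm [1]. Our results do not bear on the cusp anomalous dimension, which has a different symbol. They do show that Hankel tests can succeed through 100 loops for an observable that is not Stieltjes.

We close with three open problems.

1. Is $-\log D$ itself completely monotonic in Euclidean kinematics? By Theorem 5, a violation at a given point could occur only in a bounded range of $t$.
2. Our constants are not explicit. It would be useful to find the first loop order at which the Hankel test fails at $y=\xi=0$, and the smallest $y$ at which a zero enters $\operatorname{Re}\lambda>0$.
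3. The symbol $1-\chi=\coth^2(p/2)$ of $\mathcal N=2$ superconformal theories also has double zeros [8, 9]. We expect the same mechanism there, but have not proved it.

## A Proof of the exact representation

We prove (3.7) at fixed kinematics and fixed $s\ge0$, for large real $X=R-s$. The idea is to turn the solution of the Marchenko equation on $(X,\infty)$ into the solution of the Gelfand–Levitan equation on $(0,R)$. The Bessel function identities we use can be found in [17].

### A.1 The Marchenko solution

On $\Sigma$ we have $|1-T(q)|\le C|q|$ and $|h(q,r)|\le C|q|^{-1}r^{-1/2}e^{-|q|r/4}$. Therefore

$$
|F(r,r')|\le \frac{C}{\sqrt{rr'}\,(r+r')},
$$

and $F$ has trace norm $O(1/X)$ on $L^2(X,\infty)$. For large $X$ the equation

$$
M(r)+F(r,X)+\int_X^\infty F(r,r')M(r')\,dr'=0 \tag{A.1}
$$

has a unique solution in $L^2(X,\infty)$. The usual endpoint formula for Fredholm determinants gives $\partial_X\log\Delta=M(X)$.

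Inserting $|F|\le C/(rr')$ into (A.1) gives $M=O(r^{-1})$. Inserting $|F|\le Cr^{-3/2}r'^{-1/2}$ then gives $M=O(r^{-3/2})$. Define

$$
H(k)=h(k,X)+\int_X^\infty M(r)\,h(k,r)\,dr .
$$

This function is analytic for $\operatorname{Re}k>0$ and continuous up to the imaginary axis away from $k=0$. It is $O(1/k)$ at the origin and decays exponentially in closed subsectors. Equation (A.1) becomes

$$
M(r)=-\int_\Sigma H(q)\,h(q,r)\,d\mu(q). \tag{A.2}
$$

Below, $h(k)$ means $h(k,X)$, and a prime on $h$ or $j$ denotes the $r$-derivative at $X$. Bessel's equation gives

$$
\int_X^\infty h(q,r)h(k,r)\,dr=\frac{h(q)h'(k)-h'(q)h(k)}{q^2-k^2}.
$$

Substituting (A.2) into the definition of $H$, we find

$$
H=\alpha h+\beta h',\qquad
\alpha(k)=1+\int_\Sigma\frac{H(q)h'(q)}{q^2-k^2}\,d\mu(q),\qquad
\beta(k)=-\int_\Sigma\frac{H(q)h(q)}{q^2-k^2}\,d\mu(q). \tag{A.3}
$$

The functions $\alpha$ and $\beta$ are even, and analytic off $\pm\Sigma$. Apart from the factor $1/(q^2-k^2)$, their integrands are bounded and decay exponentially. Hence $\alpha,\beta=O(1/k)$ at the origin. At infinity, using (A.2),

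$$
\alpha=1+O(k^{-2}),\qquad\beta=-M(X)\,k^{-2}+O(k^{-4}). \tag{A.4}
$$

These estimates hold up to the rays from either side, because the rays can be tilted slightly away from $k$ without changing the integrals.

### A.2 An entire function

Let $j(k,r)=\sqrt r\,I_1(kr)$ and $J=\alpha j+\beta j'$. We have $hj'-h'j=1$. For $k=\pm ip$ with $p>0$ we also have $h(k,r)+h(-k,r)=\pm i\pi j(k,r)$. Since $\alpha$ and $\beta$ are even,

$$
H(k)+H(-k)=\pm i\pi J(k),\qquad k=\pm ip. \tag{A.5}
$$

By the Plemelj formula, the jump of $J$ across either ray, left side minus right side, is

$$
\frac i\pi(1-T)\,H\,(h'j-hj')=-\frac{T-1}{i\pi}\,H .
$$

The function $\psi$ defined by

$$
\Omega_s\,\psi=\begin{cases}J,&|\arg k|<\pi/3,\\[1mm] J\pm\dfrac{T-1}{i\pi}\,H,&\pi/3<\pm\arg k\le\pi/2,\end{cases} \tag{A.6}
$$

therefore has no jumps, and is analytic for $\operatorname{Re}k>0$.

Put $f=\Omega_sH$. On the imaginary axis we combine (A.5) and (A.6) with $T(k)=-\Omega_s(k)/\Omega_s(-k)$. For both signs the result is

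$$
w(p)\,\psi(\pm ip)=\frac{f(-ip)-f(ip)}{i\pi}. \tag{A.7}
$$

Thus $\psi(ip)=\psi(-ip)$, and $\psi$ extends to an even analytic function on $\mathbb C\setminus\{0\}$.

At the origin $j,j'=O(k)$, so both $J$ and $(T-1)H$ are bounded and $\psi=O(1/k)$. An even function cannot have a simple pole at the origin, so $\psi$ is entire. From (3.3), (A.4) and the boundedness of $T$ on the wedges, $|\psi(k)|\le Ce^{R|k|}$.

### A.3 The Gelfand–Levitan solution

Let $f_0(k)=\sqrt R\,K_0(kR)$. It satisfies $f_0(-ip)-f_0(ip)=i\pi\sqrt R\,J_0(pR)$. By (3.3) and (A.4), for large $k$ with $\operatorname{Re}k\geq0$,

$$
f-f_0=O\left(|k|^{-3/2}e^{-R\operatorname{Re}k}\right). \tag{A.8}
$$

Equations (A.7) and (A.8) show that $\psi(ip)-\sqrt RJ_0(pR)$ belongs to $L^2(p\,dp)$. It is also even, entire and of exponential type at most $R$. The Paley–Wiener theorem for the Hankel transform [18] states that such a function is the transform of a function supported in $(0,R)$. Thus

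$$
\psi(ip)=\sqrt R\,J_0(pR)+\int_0^R\gamma(r)\sqrt r\,J_0(pr)\,dr,\qquad\gamma\in L^2(0,R). \tag{A.9}
$$

For $0<r<R$, equation (A.7) gives

$$
\int_0^\infty\left[w(p)\psi(ip)-\sqrt RJ_0(pR)\right]J_0(pr)\,p\,dp=\frac1{i\pi}\int_{-i\infty}^{i\infty}(f-f_0)(k)\,I_0(kr)\,k\,dk=0 .
$$

The last step closes the contour to the right, using (A.8) and Jordan's lemma. The logarithmic singularity of $f_0$ at the origin does not contribute.

Now insert $w=1-\chi$ and (A.9). The inversion formula for the Hankel transform gives

$$
\gamma(r)-\int_0^RB(r,r')\,\gamma(r')\,dr'=B(r,R).
$$

Hence $\gamma$ is continuous, and the endpoint formula gives $\partial_R\log D=-\gamma(R)$.

It remains to compare two expansions as $k\to+\infty$. From (A.9),

$$
\psi(k)=\frac{e^{kR}}{\sqrt{2\pi k}}\left[1+\frac1k\left(\frac1{8R}+\gamma(R)\right)+o(k^{-1})\right].
$$

From (A.6), (A.4) and (3.3),

$$
\psi(k)=\frac{e^{kR}}{\sqrt{2\pi k}}\left[1+\frac1k\left(A-\frac3{8X}-M(X)\right)+o(k^{-1})\right].
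$$

Therefore

$$
\partial_R\log D=-A+\frac1{8R}+\frac3{8X}+\partial_X\log\Delta .
$$

Integrating in $R$ proves (3.7). ∎

## B Uniform estimates

We prove Proposition 1. The shift $s$ is given by (4.1), and constants depend only on $\xi$ and $Y_0$. We write $Y_1=\max(Y,1)$ and denote the trace norm by $\|\cdot\|_1$.

### B.1 The Wiener–Hopf factor

Define

$$
G(k)=e^{Y/2}\,\frac{1+k}{k}\,\Omega_s(k).
$$

We claim that for $\operatorname{Re}k\ge0$,

$$
-C(1+|k|^2)\le\log|G(k)|\le C(1+|k|). \tag{B.1}
$$

Up to factors bounded above and below, $n(p)$ equals $e^p\,p^2/(1+p^2)$, and $e^Yw(p)$ equals $\min(e^Y,n(p))$. Hence

$$
\log\left[e^Yw(p)\,(1+p^{-2})\right]=\min(p,Y_1)+O(1).
$$

Equation (3.2) expresses $\log|G|+s\operatorname{Re}k$ as the integral of this function against the kernel $\operatorname{Re}\,k/(\pi(p^2+k^2))$. That kernel is positive and has total mass $\frac12$, so the $O(1)$ term stays $O(1)$. We also have

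$$
\int_0^\infty\frac{k\min(p,Y_1)}{p^2+k^2}\,dp=\int_0^{Y_1}\arctan\frac kt\,dt,\qquad s=\frac1\pi\int_1^{Y_1}\frac{dt}t,
$$

and $0\le\operatorname{Re}\arctan(k/t)\le\pi/2$. It follows that

$$
\log|G(k)|=\frac1\pi\int_1^{Y_1}\operatorname{Re}\left[\arctan\frac kt-\frac kt\right]dt+O(1).
$$

For $t\ge2|k|$ the integrand is $O(|k|^3/t^3)$. For $1\le t\le2|k|$ it lies between $-|k|$ and $\pi/2$. This proves (B.1), and with it $C^{-1}\le|\kappa|\le C$.

Next, (3.4) can be written as

$$
T(k)=-\frac{G(k)^2}{(1+k)^2}\left(e^{-Y}k^2+\frac{k^2}{N(k)}\right).
$$

The function $N$ has a double zero at the origin. So on a small right half-disc, of radius independent of $Y$, the modulus $|T|$ is bounded above and below. The relation $T(-k)=1/T(k)$ extends these bounds to the full disc. Since $T(0)=1$, the Schwarz lemma gives $|1-T|\le C|k|$ there. Combining this with (B.1), we obtain

$$
|1-T(q)|\le C|q|\,e^{C|q|},\qquad q\in\Sigma_-. \tag{B.2}
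$$

### B.2 The contour term

Let $0\le\arg X<\pi/2$ and $r=X+t$. For $q\in\Sigma_-$ we have $|\arg(qr)|\le\pi/3$, and so $|K_1(qr)|\le C|qr|^{-1}e^{-|qr|/4}$. Also $|r|^2\ge|X|^2+t^2$. For large $|X|$, the bound (B.2) gives

$$
\|F_c\|_1\le C\int_0^\infty\frac{dt}{|r|}\int_0^\infty e^{C\sigma-\sigma|r|/2}\,d\sigma\le C\int_0^\infty\frac{dt}{|X|^2+t^2}\le\frac C{|X|}.
$$

### B.3 The pole terms

By (3.9) and (B.1), $\|\phi(q,\cdot)\|_{L^2}\le Ce^{C|q|}$ within distance one of each pole. By Cauchy's estimate, $\partial_q\phi$ obeys the same bound at the poles. We now assume $|E(X)|\le3$.

**The case $\xi>0$.** Here $N'(a_n)=-i\,a_n\sinh\xi/(2\pi n+i\xi)$, so (3.8) becomes

$$
F_p=\sum_{n\ne0}\frac{2\pi n+i\xi}{a_n\sinh\xi}\,e^{-2a_nX}\,\phi(a_n,t)\,\phi(a_n,t'). \tag{B.3}
$$

The bound on $E$ implies $\operatorname{Re}(a_1X)\ge-C$, and hence $\arg(a_1X)\le\pi/2+O(1/|X|)$. By (3.5), every $n\ne1$ satisfies $-\pi/4<\arg a_n\le\arg a_2<\arg a_1$. For large $|X|$ there is therefore a $\delta>0$ such that

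$$
\operatorname{Re}(a_nX)\ge\delta\,|a_n|\,|X|\qquad(n\ne1).
$$

The sum of these terms is exponentially small in $|X|$.

**The case $\xi=0$.** Here $1/N=-2/(q-2\pi n)^2+O(1)$, so

$$
F_p=2i\sum_{n\ge1}\partial_q\left[e^{-2qX}\phi(q,t)\,\phi(q,t')\right]_{q=2\pi n}. \tag{B.4}
$$

The bound on $E$ implies $|e^{-4\pi X}|\le C/|X|$. The $n$th term thus has trace norm at most $|X|\,(C/|X|)^n$, and the terms with $n\ge2$ sum to $O(1/|X|)$. In the term $n=1$, the derivatives of $\phi$ also contribute $O(1/|X|)$.

In both cases we insert (3.9) into the remaining term and compare with (4.2). This gives

$$
\|F-F_1\|_1\le\frac C{|X|},\qquad F_1(t,t')=2a\,E(X)\,e^{-a(t+t')}.
$$

The operator $F_1$ has rank one, bounded trace norm and trace $E(X)$. Hence $\det(1+F_1)=1+E(X)$. The standard inequality [19]

$$
|\det(1+F)-\det(1+F_1)|\le\|F-F_1\|_1\,e^{1+\|F\|_1+\|F_1\|_1}
$$

now gives (4.3). ∎

## References

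[1] M. Haensch, *Positivity properties of observables in planar maximally supersymmetric Yang–Mills theory*, arXiv:2606.30368.

[2] C. M. Bender and T. T. Wu, *Anharmonic oscillator*, Phys. Rev. 184 (1969) 1231.

[3] B. Simon, *Coupling constant analyticity for the anharmonic oscillator*, Annals Phys. 58 (1970) 76.

[4] F. Coronado, *Bootstrapping the simplest correlator in planar $\mathcal N=4$ supersymmetric Yang–Mills theory to all loops*, arXiv:1811.03282.

[5] I. Kostov, V. B. Petkova and D. Serban, *The octagon as a determinant*, arXiv:1905.11467.

[6] A. V. Belitsky and G. P. Korchemsky, *Exact null octagon*, arXiv:1907.13131.

[7] A. V. Belitsky and G. P. Korchemsky, *Octagon at finite coupling*, arXiv:2003.01121; *Crossing bridges with strong Szegő limit theorem*, arXiv:2006.01831.

[8] M. Beccaria, G. P. Korchemsky and A. A. Tseytlin, *Strong coupling expansion in $\mathcal N=2$ superconformal theories and the Bessel kernel*, arXiv:2207.11475.

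[9] Z. Bajnok, B. Boldis and G. P. Korchemsky, *Tracy–Widom distribution in four-dimensional supersymmetric Yang–Mills theories*, arXiv:2403.13050; *Solving four-dimensional superconformal Yang–Mills theories with Tracy–Widom distribution*, arXiv:2409.17227.

[10] F. J. Dyson, *Fredholm determinants and inverse scattering problems*, Commun. Math. Phys. 47 (1976) 171.

[11] K. Chadan and P. C. Sabatier, *Inverse Problems in Quantum Scattering Theory*, 2nd ed., Springer (1989).

[12] A. Borodin and A. Okounkov, *A Fredholm determinant formula for Toeplitz determinants*, Integral Equations Operator Theory 37 (2000) 386.

[13] E. L. Basor and T. Ehrhardt, *Asymptotics of determinants of Bessel operators*, arXiv:math/0204304.

[14] S. M. Gorbunov, *Speed of convergence in the Central Limit Theorem for the determinantal point process with the Bessel kernel*, arXiv:2403.16219.

[15] D. V. Widder, *The Laplace Transform*, Princeton University Press (1941), Chapters II–IV.

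[16] T. Shirai and Y. Takahashi, *Random point fields associated with certain Fredholm determinants I*, J. Funct. Anal. 205 (2003) 414.

[17] *NIST Digital Library of Mathematical Functions*, Chapter 10.

[18] J. L. Griffith, *Hankel transforms of functions zero outside a finite interval*, J. Proc. Roy. Soc. New South Wales 89 (1955) 109.

[19] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., American Mathematical Society (2005), Chapter 3.
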